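# THE ORACLE PROPERTY IN HIGH-DIMENSIONAL PARTIALLY LINEAR MODELS: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We determine when the oracle property is attainable in a partially linear model with $n$ observations and $p$ linear covariates, of which at most $k$ are active and $k\log(ep/k)=o(n)$. Let $s_g$ be the smoothness of the nonparametric component and $s_\theta$ that of the conditional means of the covariates. For sub-Gaussian designs with homogeneous residuals, the property is attainable if and only if the nonzero coefficients are at least of order $\sqrt{\log p/n}$ and either $s_g>1/2$ or $k=o(n^{2(s_g+s_\theta)-1})$. Under these conditions it is attained by the global minimizer of SCAD-penalized spline least squares. With less smoothness, the same estimator still selects the right variables if it uses more knots than observations. We give the signal strength that this requires, together with lower bounds.

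**1. Introduction.** In the partially linear model (PLM)
$$Y=\mathbf X'\boldsymbol\beta+g(T)+\varepsilon,$$
a $p$-vector $\mathbf X$ acts on the response linearly and a scalar $T$ acts through an unknown function. Suppose that at most $k$ coefficients are nonzero. An estimator has the oracle property [Fan and Li (2001)] if it identifies them with probability tending to one and estimates them as accurately, in the limit, as if their positions were known. Xie and Huang (2009) proved this property for the global minimizer of a SCAD-penalized spline criterion. They assumed that $p^2/n\to0$ and that the nonzero coefficients stay away from zero, and they left the case $p>n$ open.

We give conditions that are necessary as well as sufficient. Let $g$ have Hölder exponent $s_g$, and let each $\theta_j(t)=E[X_j\mid T=t]$ have Hölder exponent $s_\theta$. Suppose that $k\log(ep/k)=o(n)$, that the tails are sub-Gaussian and that $\mathbf X-E[\mathbf X\mid T]$ is independent of $T$. Then some estimator has the oracle property uniformly over the model if and only if
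$$\min_{j:\beta_j\ne0}|\beta_j|\gtrsim\sqrt{\frac{\log p}{n}}\qquad\text{and}\qquad\Big[\,s_g>\tfrac12\ \text{ or }\ k=o\big(n^{2(s_g+s_\theta)-1}\big)\Big].\tag{1}$$
Whenever one does, the estimator of Xie and Huang does too, for a suitable choice of knots. The independence assumption can be dropped if $k=o(n^{1/2+s_g})$, and hence whenever $k=O(\sqrt n)$ or $s_g\ge1/2$.

For fixed $p$, the product form of the approximation bias goes back to Donald and Newey (1994). Wang, Brown and Cai (2011) identified $s_g+s_\theta>1/2$ as the condition for efficient estimation, and Cattaneo, Jansson and Newey (2018) allowed the number of basis functions to be proportional to $n$. Condition (1) shows that the fixed-dimensional threshold moves when $k$ grows. For example, if $s_g=s_\theta=1/3$, the oracle property is attainable exactly for $k=o(n^{1/3})$.

Several authors have studied the PLM with $p>n$. Müller and van de Geer (2015), Zhu (2017) and Yu, Levine and Cheng (2019) obtained rates of convergence for Lasso-type estimators. Zhu, Yu and Cheng (2017) proved asymptotic normality of a debiased Lasso. They need no condition on the signal strength, but require $k\log p=o(\sqrt n)$ and sparsity of an inverse covariance matrix. Han, Ren and Zhu (2017) bounded the estimation error of a penalized pairwise difference method when $g$ is rough. The closest oracle theorem is that of Sherwood and Wang (2016), for quantile regression. It shows that the oracle estimator is a local minimizer when $k=O(n^c)$ with $c<1/3$, $s_g>3/2$, and the signal exceeds $k/\sqrt n$ by a power of $n$. For the linear model, global minimizers were treated by Kim, Choi and Oh (2008) when $p\le n$ and by Zhang and Zhang (2012) in general. We know of no earlier result giving the joint dependence on $k$, $s_g$ and $s_\theta$ in (1).

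Section 2 defines the estimator, and Section 3 gives its selection and distributional properties. Section 4 contains the characterization (1) and treats variable selection when the smoothness condition fails. Section 5 lists what remains open. All proofs are in the Appendix.

**2. SCAD-penalized estimation in the PLM.** We observe $n$ independent copies $(Y_i,\mathbf X_i,T_i)$ of $(Y,\mathbf X,T)$. The variable $T$ has an arbitrary distribution on $[0,1]$. The error $\varepsilon$ is independent of $(\mathbf X,T)$, with mean zero and variance $\sigma^2$. The distribution may change with $n$, which we suppress in the notation, and $p\to\infty$. Write $\mathbf Y$, $\mathbf T$ and $\boldsymbol\varepsilon$ for the $n$-vectors, $\mathbb X$ for the $n\times p$ design matrix and $S=\{j:\beta_j\neq0\}$. A set used as a subscript selects coordinates or columns, and $\|\cdot\|$ is the Euclidean or operator norm.

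Divide $[0,1]$ into $M$ intervals, each of length at most $K/M$, where $K\ge2$ is a fixed constant. Consider the splines of fixed order $m$ on this partition. They form a space of dimension $M+m-1$, and for $m=1$ they are step functions. Let $W$ be the projection in $\mathbb R^n$ onto the orthogonal complement of the vectors $f(\mathbf T)$, $f$ a spline. Let $N$ be the rank of $W$.

For fixed $a>2$, the SCAD penalty is the even function with $p_\lambda(0)=0$ and $p_\lambda'(t)=\min\{\lambda,(a\lambda-t)_+/(a-1)\}$ for $t>0$. We use only that
$$\lambda\min(|t|,\lambda)\le p_\lambda(t)\le(a+1)\lambda^2/2,\tag{2}$$
with equality on the right for $|t|\ge a\lambda$. The SCAD-PLM estimator $\widehat{\boldsymbol\beta}$ is a global minimizer of
$$Q(\mathbf b)=\|W(\mathbf Y-\mathbb X\mathbf b)\|^2+\nu\sum_{j=1}^p p_\lambda(b_j),\tag{3}$$
and is set to zero if there is none. For $M\le n/4$ we take $\nu=n$, which gives the criterion of Xie and Huang (2009). For larger $M$ we take $\nu=N$.

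We allow $M>n$ when $m=1$. Only observations that share an interval then contribute to (3), and the effective sample size is
$$n_M=\min(n,\,n^2/M).$$
The oracle estimator $\widehat{\boldsymbol\beta}^o$ vanishes outside $S$ and has $\widehat{\boldsymbol\beta}^o_S=(\mathbb X_S'W\mathbb X_S)^{-1}\mathbb X_S'W\mathbf Y$.

**3. Asymptotic properties of the estimator.** Let $\boldsymbol\theta(t)=E[\mathbf X\mid T=t]$, $\mathbf e=\mathbf X-\boldsymbol\theta(T)$ and $\Xi=\operatorname{Var}(\mathbf e)$. For $\alpha>0$ and $l=\lceil\alpha\rceil-1$, define
$$\|f\|_\alpha=\sum_{i=0}^l\sup_t|f^{(i)}(t)|+\sup_{t\ne t'}\frac{|f^{(l)}(t)-f^{(l)}(t')|}{|t-t'|^{\alpha-l}}.$$
Fix $s_g,s_\theta>0$ and put $s=s_g+s_\theta$. Let $k$, $D$ and $\mu$ be sequences with $1\le k\le p$, $1\le D\le\sqrt k$ and $\mu>0$.

CONDITION 1. $\|g\|_{s_g}\le K$ and $\max_j\|\theta_j\|_{s_\theta}\le K$. Moreover, $\|\mathbf u'\boldsymbol\theta_S\|_{s_\theta}\le KD$ for every unit vector $\mathbf u$.

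CONDITION 2. $\lambda_{\min}(\Xi)\ge1/K$, $\max_j\Xi_{jj}\le K$ and $\sigma^2\ge1/K$. For all $\mathbf u\in\mathbb R^p$ and $t\in\mathbb R$,
$$E[\exp(\mathbf u'\mathbf e)\mid T]\le\exp(K\mathbf u'\Xi\mathbf u/2),\qquad E\exp(t\varepsilon)\le\exp(Kt^2/2).$$

CONDITION 3. $|S|\le k$ and $|\beta_j|\ge\mu$ for all $j\in S$.

When $D=\sqrt k$, the last part of Condition 1 follows from the first. This is the coordinatewise smoothness model behind (1). A smaller $D$ expresses additional joint smoothness of the active covariates. The largest eigenvalue of $\Xi$ is unrestricted. Our tail conditions differ from those of Xie and Huang, who assume bounded $e_j$ and only moments of $\varepsilon$. Neither set of tail conditions contains the other.

Let $\mathcal P$ be the class of distributions satisfying Conditions 1–3, and let $\mathcal P_0$ be the subclass in which $\mathbf e$ is independent of $T$. Limits are taken along an arbitrary sequence from the class in question, so they are uniform over it. Put
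$$\delta_g=M^{-(s_g\wedge m)},\qquad\delta_\theta=DM^{-(s_\theta\wedge m)}.$$
We treat two settings together, each with its own bias bound $B$.

(I) The class is $\mathcal P$, the order $m$ is arbitrary, and $B=\delta_g\min(1,\delta_\theta+k/n)$.

(II) The class is $\mathcal P_0$, $m=1$, and $B=\delta_g\min(1,\delta_\theta)$.

The remaining assumptions are as follows.

(A1) $k\log(ep/k)\le c_0n_M$. In setting (I), also $M\le c_0n$.

(A2) $\lambda\ge C_0(\sqrt{\log p/n_M}+B)$.

(A3) $\mu\ge C_0\lambda$.

(A4) $k\log(ep/k)=o(n)$, $M=o(n)$ and $\sqrt nB\to0$. Also, either $m=1$ or $\delta_\theta\to0$.

THEOREM 1 (Variable selection). *There are constants $c_0,C_0>0$, depending only on $K,s_g,s_\theta,m$ and $a$, with the following property. In either setting, under* (A1)–(A3), *with probability tending to one $\widehat{\boldsymbol\beta}^o$ is the unique global minimizer of* (3) *and its support is $S$.*

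Thus $\log p$ may be proportional to $n$, and for $p$ of order $n$ so may $k$. The only upper bound on $\lambda$ is (A3). No relation is needed between the concavity $1/(a-1)$ of the penalty and the eigenvalues of the design, so the customary $a=3.7$ is always allowed.

Let $\mathbf A_n$ be a nonrandom $\iota\times|S|$ matrix of full row rank, with $\iota$ fixed, and put $V_n=\mathbf A_n(\mathbb X_S'W\mathbb X_S/n)^{-1}\mathbf A_n'$.

THEOREM 2 (Asymptotic distribution). *In either setting, under* (A1)–(A4),
$$\sigma^{-1}\sqrt n\,V_n^{-1/2}\mathbf A_n(\widehat{\boldsymbol\beta}_S-\boldsymbol\beta_S)\xrightarrow{d}N(\mathbf 0,I_\iota).$$
*Moreover, $V_n\preceq(1+o_P(1))\mathbf A_n\Xi_{SS}^{-1}\mathbf A_n'$. If $\delta_\theta\to0$, the reverse inequality holds as well.*

For normal errors, $\sigma^2\Xi_{SS}^{-1}$ is the semiparametric efficiency bound when $S$ is known. Assumption (A7) of Xie and Huang is $\sqrt nM^{-s}\to0$, without the factor $D$ that appears in (A4). Their proof bounds $\|W\boldsymbol\theta_S(\mathbf T)\|^2$ by a multiple of $nM^{-2s_\theta}$, which corresponds to bounded $D$. The next section shows that the factor cannot be removed from Theorem 2.

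**4. Necessity of the conditions.** We say that an estimator $\widetilde{\boldsymbol\beta}$ has the *oracle property* on a class if the following hold along every sequence from the class.

(O1) The support of $\widetilde{\boldsymbol\beta}$ is $S$ with probability tending to one.

(O2) For every sequence of nonzero vectors $\mathbf v\in\mathbb R^S$, there are positive random variables $\omega_n$ such that
$$\sqrt n\,\mathbf v'(\widetilde{\boldsymbol\beta}_S-\boldsymbol\beta_S)/\omega_n\xrightarrow{d}N(0,1),\qquad\omega_n^2\le(1+o_P(1))\sigma^2\mathbf v'\Xi_{SS}^{-1}\mathbf v.$$

Let $\mathcal G\subset\mathcal P_0$ be the subclass in which $T$ is uniform and $\mathbf e$ and $\varepsilon$ are normal. The relevant smoothness condition is
$$s_g>1/2\qquad\text{or}\qquad D=o(n^{s-1/2}).\tag{4}$$
Below, $c_1$ and $C_1$ are positive constants depending only on $K,s_g,s_\theta$ and $a$.

THEOREM 3 (Characterization of the oracle property). *Suppose that $k\log(ep/k)=o(n)$.*

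(a) *If* (4) *holds and $\mu\ge C_1\sqrt{\log p/n}$, then the SCAD-PLM estimator with $m=1$, a suitable $M=o(n)$ and $\lambda\asymp\sqrt{\log p/n}$ has the oracle property on $\mathcal P_0$. If also $k=o(n^{1/2+s_g})$, the same is true on $\mathcal P$.*

(b) *If* (4) *fails, then no estimator satisfies* (O2) *on $\mathcal G$, however large $\mu$ is. If $\mu\le c_1\sqrt{\log p/n}$ for infinitely many $n$, then no estimator satisfies* (O1) *on $\mathcal G$.*

Taking $D=\sqrt k$ gives (1). The boundary cases, including $s_g=1/2$ and $k\asymp n^{2s-1}$, are decided by the theorem. The failure of (O2) occurs for a single coefficient, and it persists if $S$ is revealed.

When (4) fails, variable selection is still possible, but it may need a stronger signal. For $L>0$, define
$$\rho(L,D)=\sqrt{\frac Ln}\ \vee\ \min\left\{\Big(\frac L{n^2}\Big)^{\frac{s_g}{2s_g+1}},\ D^{\frac1{2s+1}}\Big(\frac L{n^2}\Big)^{\frac s{2s+1}}\right\}.$$

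THEOREM 4 (Variable selection under low smoothness).

(a) *Let $s_g,s_\theta\le1$ and $\rho=\rho(\log p,D)$. Suppose that $k\log(ep/k)\le c_1\rho^{-2}\log p$ and $\mu\ge C_1\rho$. Then the SCAD-PLM estimator with $m=1$, $M=\lceil n^2\rho^2/\log p\rceil$ and $\lambda\asymp\rho$ satisfies* (O1) *on $\mathcal P_0$.*

(b) *For all large $n$, if $\mu\le c_1\rho(\log p,1)$, then every estimator of $S$ errs with probability at least $1/3$ under some member of $\mathcal G$.*

(c) *For each fixed $\epsilon>0$, the conclusion of* (b) *also holds if $\mu\le n^{-\epsilon}\rho(1,D)$.*

The restriction $s_g,s_\theta\le1$ loses nothing, since otherwise (4) holds. The sparsity requirement in (a) holds if $k\lambda^2\to0$, which Xie and Huang also assume. Within that range, for bounded $D$, the smallest signal permitting consistent selection has exact order
$$\sqrt{\log p/n}\ \vee\ (\log p/n^2)^{s/(2s+1)}.$$
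Roughness therefore costs nothing once $\log p\ge n^{1-2s}$. For unbounded $D$ and polynomially growing $p$, parts (a) and (c) determine the exact power of $n$, because $\rho(L,D)\le\sqrt L\,\rho(1,D)$ for $L\ge1$.

**5. Discussion.** Three questions are not settled here. First, if the distribution of $\mathbf e$ varies with $T$, our bias bound contains the term $\delta_gk/n$. We therefore do not know whether (4) is sufficient on all of $\mathcal P$ when $s_g<1/2$ and $k\ne o(n^{1/2+s_g})$. Second, the threshold for selection alone is exact only for bounded $D$, and only under the sparsity requirement of Theorem 4(a). Third, we have not identified the best constants $c_1$ and $C_1$.

The results concern the global minimizer, with tuning parameters that depend on the class. We do not address its computation or adaptation to unknown smoothness. The values of $M$ that are best for $\boldsymbol\beta$ generally undersmooth $g$, so $g$ should be refitted with fewer knots if it is of interest.

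## APPENDIX

We first indicate how the proofs relate to earlier ones. Xie and Huang (2009) show that the whole $p\times p$ profiled Gram matrix converges. Lemma 2 instead bounds its small submatrices from below by projecting out the conditional means, which needs no smoothness. Lemma 3 controls the approximation bias through an identity of Wedin (1973) and, in setting (II), through the randomness of $T$ within intervals. Lemma 4 is in the spirit of Zhang and Zhang (2012) and uses the transfer principle of Oliveira (2016).

The use of very close pairs is due to Robins et al. (2008), and priors built from correlated bumps appear in Robins et al. (2009). Moment matching under random design was used for variance estimation by Shen et al. (2020). Aronow and Lopatto (2026) glue local priors with weights whose squares sum to one and factor the likelihood over connected components, as we do in Lemma 5. The Hermite calculation there is of the kind used by Cai and Low (2011).

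Throughout, $C$ denotes constants that do not depend on $n$, $c_0$ or $C_0$. We take $c_0\le1/4$. Write $\mathbb X=\Theta+\mathbb E$, where $\Theta=(\theta_j(T_i))$, and let $\mathbf r=Wg(\mathbf T)$. For $J\subset\{1,\dots,p\}$, put
$$F_J=N^{-1/2}W\mathbb E_J\Xi_{JJ}^{-1/2},\qquad G_J=N^{-1/2}W\mathbb X_J\Xi_{JJ}^{-1/2}.$$
For a matrix of full column rank, $G^+=(G'G)^{-1}G'$. Let $\psi(x)=x\log(ep/x)$ for $0<x\le p$, and $\psi(x)=p$ for $x>p$. This function is concave and nondecreasing, and its slope on $[1,\infty)$ is at most $\log p$. Since $\psi(k)\ge\log p$, (A1) implies $n_M\to\infty$.

We use three standard facts. Let $\mathbf Z$ have independent coordinates with $E\exp(tZ_i)\le\exp(Kt^2/2)$ for all $t$.

- For fixed $\mathbf z$, $|\mathbf z'\mathbf Z|\le\|\mathbf z\|\sqrt{2Kt}$ with probability at least $1-2e^{-t}$.
- For a fixed orthogonal projection $\Gamma$ of rank at most $N$, $|\mathbf Z'\Gamma\mathbf Z-E\mathbf Z'\Gamma\mathbf Z|\le C(\sqrt{Nt}+t)$ with probability at least $1-2e^{-t}$. This is the Hanson–Wright inequality [Rudelson and Vershynin (2013)].
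- The norm of an $l$-vector, or of a symmetric $l\times l$ matrix, is at most twice the largest absolute value of its linear or quadratic form on a fixed net of at most $9^l$ unit vectors.

Given $\mathbf T$, the vector $\mathbb E_J\Xi_{JJ}^{-1/2}\mathbf u$ is such a $\mathbf Z$ for every unit vector $\mathbf u$.

LEMMA 1. *Under* (A1), *$P(N\ge n_M/12)\to1$. For large $n$ and every $f$, $\|Wf(\mathbf T)\|\le C\sqrt N\|f\|_\alpha M^{-(\alpha\wedge m)}$.*

PROOF. In setting (I), $N\ge n-M-m+1\ge n/2$. Some spline is uniformly within $C\|f\|_\alpha M^{-(\alpha\wedge m)}$ of $f$ [Schumaker (1981), Chapter 6]. Both claims follow.

In setting (II), $W$ subtracts interval means. If the $l$th interval holds $n_l$ observations, then $N=\sum_l(n_l-1)_+$. The sum of squares about the mean is at most the sum of squares about one of the values. Hence that interval contributes at most $(n_l-1)_+$ times the squared oscillation of $f$ to $\|Wf(\mathbf T)\|^2$. This proves the second claim.

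If $\pi_l$ is the probability of the $l$th interval, then $EN=\sum_l\chi(\pi_l)$, where $\chi(\pi)=n\pi-1+(1-\pi)^n$. The function $\chi$ is convex with $\chi(0)=0$, and for $\pi\le1/n$,
$$\chi(\pi)\ge\binom n2\pi^2-\binom n3\pi^3\ge n^2\pi^2/6.$$
By Jensen's inequality and the monotonicity of $\chi(\pi)/\pi$, we get $EN\ge M\chi(1/M)\ge n_M/6$. Deleting an observation lowers $N$ by one if it shares its interval, and otherwise leaves $N$ unchanged. At most $2N$ observations share an interval, so the Efron–Stein inequality gives $\operatorname{Var}N\le2EN$. Chebyshev's inequality completes the proof. □

By Lemma 1 and Condition 1, for every $j$ and for $J=S$ or $J=S\cup\{j\}$,
$$\|\mathbf r\|\le C\sqrt N\delta_g,\qquad\|W\Theta_j\|\le C\sqrt N,\qquad\|G_J-F_J\|\le C\delta_\theta.\tag{5}$$

LEMMA 2. *Assume* (A1) *and let $d\ge1$ be an integer. Put $\tau=\{\psi(d)/n_M\}^{1/2}+M/n$ in setting* (I) *and $\tau=\{\psi(d)/n_M\}^{1/2}$ in setting* (II). *If $\tau\le1$, then with probability tending to one, for all $|J|\le d$,*
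$$\|F_J'F_J-I\|\le C\tau,\qquad\|E[F_J'F_J\mid\mathbf T]-I\|\le C\tau,\qquad G_J'G_J\succeq(1-C\tau)I.$$

PROOF. Let $\Pi_J$ be the projection onto the column space of $W\Theta_J$. For $\Gamma=W$ or $\Gamma=W-\Pi_J$, put
$$H=N^{-1}\Xi_{JJ}^{-1/2}\mathbb E_J'\Gamma\mathbb E_J\Xi_{JJ}^{-1/2}.$$
The first choice gives $H=F_J'F_J$. The second has $\Gamma\preceq W$ and $\Gamma\Theta_J=0$, and therefore $G_J'G_J\succeq H$. In both cases $N-|J|\le\operatorname{rank}\Gamma\le N$. By the Hanson–Wright inequality and a net, with conditional probability at least $1-2e^{-t}$,
$$\|H-E[H\mid\mathbf T]\|\le C\left\{\sqrt{\frac{|J|+t}N}+\frac{|J|+t}N\right\}.\tag{6}$$

We have $E[H\mid\mathbf T]=N^{-1}\sum_i\Gamma_{ii}\Sigma_i$, where $\Sigma_i$ is the conditional covariance of $\Xi_{JJ}^{-1/2}\mathbf e_{iJ}$ given $T_i$. In setting (II), $\Sigma_i=I$, so $\|E[H\mid\mathbf T]-I\|\le|J|/N$.

In setting (I), the $\Sigma_i$ are i.i.d. with mean $I$, and $0\preceq\Sigma_i\preceq KI$. Also $0\le\Gamma_{ii}\le1$ and $\sum_i(1-\Gamma_{ii})\le mM+|J|$. Hoeffding's inequality and a net give, with probability at least $1-2e^{-t}$,
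$$\|E[H\mid\mathbf T]-I\|\le C\left\{\sqrt{\frac{|J|+t}n}+\frac{M+|J|}n\right\}.$$

There are at most $e^{\psi(d)}$ sets $J$, and $\psi(d)\ge\max(|J|,\log p)$. Take $t=2\psi(d)$ and apply the union bound and Lemma 1. □

LEMMA 3. *Assume* (A1). *Let $J=S$ or $J=S\cup\{j\}$, let $\mathbf w\in\mathbb R^J$ be a nonrandom unit vector, and let $1\le t\le n_M$. Let $\mathcal E$ be the event that $N\ge n_M/12$ and that $F_J'F_J$, $E[F_J'F_J\mid\mathbf T]$ and $G_J'G_J$ are all $\succeq I/2$. On $\mathcal E$, apart from a set of probability at most $Ce^{-t}$,*
$$|\mathbf w'G_J^+\mathbf r|\le C(\sqrt NB+\delta_g\sqrt t).$$

PROOF. Drop the subscript $J$. Since $\|G^+\|\le\sqrt2$, (5) gives
$$|\mathbf w'G^+\mathbf r|\le C\sqrt N\delta_g.\tag{7}$$
Splitting $G^+$ as $G^+FF^++G^+(I-FF^+)$ yields
$$G^+-F^+=-G^+(G-F)F^++(G'G)^{-1}(G-F)'(I-FF^+).$$
Hence $\|G^+-F^+\|\le4\|G-F\|$, and
$$|\mathbf w'(G^+-F^+)\mathbf r|\le C\sqrt N\delta_g\delta_\theta.\tag{8}$$
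It remains to bound $\mathbf w'F^+\mathbf r$.

In setting (II), condition on $\mathbb E$ and on the interval containing each $T_i$. This determines $W$ and $F$. When $F'F\succeq I/2$, it determines $\mathbf z=F(F'F)^{-1}\mathbf w$, which has $\|\mathbf z\|\le\sqrt2$ and $W\mathbf z=\mathbf z$. The $T_i$ remain independent, and those in the same interval have the same distribution, because $\mathbb E$ is independent of $\mathbf T$. The conditional means $\bar g_i$ of $g(T_i)$ are thus constant within intervals, and
$$\mathbf w'F^+\mathbf r=\sum_iz_i\{g(T_i)-\bar g_i\}.$$
Each centered variable is bounded by $C\delta_g$. By Hoeffding's inequality, the sum is at most $C\delta_g\sqrt t$ in absolute value with probability at least $1-2e^{-t}$.

In setting (I), let $\bar H=E[F'F\mid\mathbf T]$ and write
$$\mathbf w'F^+\mathbf r=\mathbf w'\bar H^{-1}F'\mathbf r+\mathbf w'\{(F'F)^{-1}-\bar H^{-1}\}F'\mathbf r.$$
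Given $\mathbf T$, the variable $\mathbf u'F'\mathbf r$ is sub-Gaussian with variance proxy $K\|\mathbf u\|^2\|\mathbf r\|^2/N\le C\|\mathbf u\|^2\delta_g^2$. So, outside a set of probability $Ce^{-t}$, the first term is bounded by $C\delta_g\sqrt t$, and $\|F'\mathbf r\|\le C\delta_g\sqrt{k+t}$. By (6), we may also assume that $\|(F'F)^{-1}-\bar H^{-1}\|\le C\sqrt{(k+t)/N}$. Since $t\le n\le2N$,
$$|\mathbf w'F^+\mathbf r|\le C\delta_g(\sqrt t+\sqrt N\,k/n).$$

In each setting, add (8) to the bound just obtained, and take the smaller of the result and (7). □

LEMMA 4. *Given $\kappa,K_1>0$, there are $\eta\in(0,1/2]$ and $a_1>a$, depending only on $\kappa,K_1$ and $a$, with the following property. Let $\mathbf b^o$ be supported on a set $S$ with $|S|\le k$. Let $\mathbf y^o=\mathbf y-\mathbb Z\mathbf b^o$ satisfy $\mathbb Z_S'\mathbf y^o=\mathbf 0$, and let $d\ge(k+\lambda^{-2})/\eta$ be an integer. Suppose that*

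(i) *$\|\mathbb Z\mathbf u\|^2\ge\kappa\|\mathbf u\|^2$ whenever $\mathbf u$ has at most $d$ nonzero coordinates;*

(ii) *$\max_j\|\mathbb Z_j\|^2\le K_1$ and $\|\mathbf y^o\|^2\le K_1$;*

(iii) *$\|\mathbb Z'\mathbf y^o\|_\infty\le\eta\lambda$ and $|b_j^o|\ge a_1\lambda$ for all $j\in S$.*

*Then $\mathbf b^o$ is the unique minimizer of $R(\mathbf b)=\|\mathbf y-\mathbb Z\mathbf b\|^2+\sum_jp_\lambda(b_j)$.*

PROOF. Here $\|\mathbf u\|_1=\sum_j|u_j|$. We first extend (i) to all vectors. Let $\Omega=\mathbb Z'\mathbb Z-\kappa I$ and $\mathbf u\ne\mathbf 0$. Draw $j$ with probability $|u_j|/\|\mathbf u\|_1$, and form $\|\mathbf u\|_1\operatorname{sgn}(u_j)$ times the $j$th coordinate vector. Let $\mathbf U$ be the average of $d$ independent such vectors. By (i) and (ii),
$$0\le E\mathbf U'\Omega\mathbf U\le(1-1/d)\mathbf u'\Omega\mathbf u+K_1\|\mathbf u\|_1^2/d.$$
Since $d\ge2$,
$$\|\mathbb Z\mathbf u\|^2\ge\kappa\|\mathbf u\|^2-2K_1\|\mathbf u\|_1^2/d.\tag{9}$$

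Now suppose that $R(\mathbf b)\le R(\mathbf b^o)$, and put $\mathbf u=\mathbf b-\mathbf b^o$. Split the complement of $S$ into $J_1$, where $|u_j|>\lambda$, and $J_2$, where $|u_j|\le\lambda$. Let $\Lambda=\lambda^2|J_1|+\lambda\|\mathbf u_{J_2}\|_1$ and $K_2=K_1+a$. By (2),
$$\Lambda\le\sum_{j\notin S}p_\lambda(b_j)\le R(\mathbf b^o)\le K_1+ak\lambda^2\le K_2\eta d\lambda^2.$$
Therefore
$$\|\mathbf u\|_1^2\le2(k+|J_1|)\|\mathbf u\|^2+2\Lambda^2/\lambda^2\le2(1+K_2)\eta d(\|\mathbf u\|^2+\Lambda).$$
By (iii) and $\mathbb Z_S'\mathbf y^o=\mathbf 0$,
$$2|\mathbf u'\mathbb Z'\mathbf y^o|\le2\eta\lambda(\|\mathbf u_{J_1}\|_1+\|\mathbf u_{J_2}\|_1)\le2\eta(\|\mathbf u\|^2+\Lambda).$$
For $j\in S$, the inequality $p_\lambda(b_j)<p_\lambda(b_j^o)$ forces $|u_j|\ge(a_1-a)\lambda$. So the penalty on $S$ decreases by at most $a\|\mathbf u\|^2/(a_1-a)^2$.

Combining these bounds with (9), and writing $K_3=2+4K_1(1+K_2)$, we obtain
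$$0\ge R(\mathbf b)-R(\mathbf b^o)\ge\Big\{\kappa-K_3\eta-\frac a{(a_1-a)^2}\Big\}\|\mathbf u\|^2+(1-K_3\eta)\Lambda.$$
Both coefficients are positive for small $\eta$ and large $a_1$. Hence $\mathbf u=\mathbf 0$. □

PROOF OF THEOREM 1. For large $n$, $N\le\nu\le2N$. We apply Lemma 4 with $\mathbb Z=W\mathbb X/\sqrt\nu$, $\mathbf y=W\mathbf Y/\sqrt\nu$ and $\mathbf b^o=\widehat{\boldsymbol\beta}^o$.

Suppose first that the bounds of Lemma 2 hold with $C\tau\le1/2$. Then (i) holds with $\kappa=1/(4K)$. Also $\|W\mathbb E_j\|^2\le2KN$, and $\|W\boldsymbol\varepsilon\|^2\le CN$ with probability tending to one by the Hanson–Wright inequality. The oracle residual is a projection of $W\boldsymbol\varepsilon+\mathbf r$. So (5) gives (ii), with a constant $K_1$ that does not depend on $d$, $c_0$ or $C_0$.

Take the corresponding $\eta$ and $a_1$, and set $d=\lceil(k+\lambda^{-2})/\eta\rceil\ge k+1$. The properties of $\psi$, with (A1) and (A2), give
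$$\psi(d)\le\frac2\eta\{\psi(k)+\lambda^{-2}\log p\}\le\frac2\eta(c_0+C_0^{-2})n_M.$$
Thus $C\tau\le1/2$ does hold when $c_0$ is small and $C_0$ is large.

To verify (iii), fix $j$ and put $J=S\cup\{j\}$. Let $\Delta_j$ be the coordinate with index $j$ of
$$(\mathbb X_J'W\mathbb X_J)^{-1}\mathbb X_J'W\{\boldsymbol\varepsilon+g(\mathbf T)\}=N^{-1/2}\Xi_{JJ}^{-1/2}G_J^+(\boldsymbol\varepsilon+\mathbf r).$$
The rows of $\Xi_{JJ}^{-1/2}$ are nonrandom and have norm at most $\sqrt K$. Take $t=2\log p$. Apply Lemma 3 to the term in $\mathbf r$, and the sub-Gaussian bound, given $(\mathbb X,\mathbf T)$, to the term in $\boldsymbol\varepsilon$. A union bound over $j$ shows that, with probability tending to one,
$$\max_j|\Delta_j|\le C(\sqrt{\log p/n_M}+B)\le C\lambda/C_0.$$

For $j\in S$, $\Delta_j=\widehat\beta_j^o-\beta_j$. For $j\notin S$, let $\widetilde{\mathbb Z}_j$ be the residual of $\mathbb Z_j$ after projection on the columns of $\mathbb Z_S$. The partitioned regression formula gives $\mathbb Z_j'\mathbf y^o=\|\widetilde{\mathbb Z}_j\|^2\Delta_j$, so $|\mathbb Z_j'\mathbf y^o|\le K_1|\Delta_j|$. By (A3), both parts of (iii) hold when $C_0$ is large. □

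PROOF OF THEOREM 2. By Theorem 1 we may replace $\widehat{\boldsymbol\beta}$ by $\widehat{\boldsymbol\beta}^o$. Write $F=F_S$ and $G=G_S$. We have $N/n\to1$, and Lemma 2 with $d=k$ has $\tau\to0$. Hence $G'G\succeq(1-o_P(1))I$. If $\delta_\theta\to0$, then (5) gives $\|G'G-I\|=o_P(1)$. This proves the assertions about $V_n$.

Let $U=G(G'G)^{-1}\Xi_{SS}^{-1/2}\mathbf A_n'$ and $O=U(U'U)^{-1/2}$. Then $O'O=I_\iota$ and $U'U=(N/n)V_n$, so
$$\sqrt n\,V_n^{-1/2}\mathbf A_n(\widehat{\boldsymbol\beta}_S^o-\boldsymbol\beta_S)=O'\boldsymbol\varepsilon+O'\mathbf r.$$

Consider $O'\mathbf r$. If $B=\delta_g$, then $\|O'\mathbf r\|\le\|\mathbf r\|\le C\sqrt nB$. Otherwise $\delta_\theta\le1$, and $\|G\|\le C$ with probability tending to one. Each unit vector in the range of $O$ then equals $(G^+)'\mathbf w$ for some $\mathbf w$ in the range of $\Xi_{SS}^{-1/2}\mathbf A_n'$, and $\|\mathbf w\|=\|G'(G^+)'\mathbf w\|\le C$. Apply Lemma 3 to an orthonormal basis of this nonrandom $\iota$-dimensional space, with $t=\min(n,1/\delta_g)$. Since $\sqrt nB\to0$ forces $M\to\infty$, we have $t\to\infty$. In both cases,
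$$\|O'\mathbf r\|=O_P(\sqrt nB+\sqrt{\delta_g})=o_P(1).$$

It remains to treat $O'\boldsymbol\varepsilon$. The columns of $O$ are orthonormal and lie in the range of $G$. Thus the $i$th rows satisfy
$$\|O_{i\cdot}\|^2\le G_{i\cdot}(G'G)^{-1}G_{i\cdot}'\le2\|G_{i\cdot}\|^2.$$
The rows of $W$ have norm at most one, so the sub-Gaussian bound and a net give $\max_i\|F_{i\cdot}\|^2=O_P\{(k+\log n)/n\}$. The rows of $G-F$ have norm at most $C\delta_\theta$. When $m=1$ they also have norm at most $CD/\sqrt N\le C\sqrt{k/n}$, since each entry of $Wf(\mathbf T)$ is at most $2\sup|f|$ in absolute value. By (A4), $\max_i\|O_{i\cdot}\|=o_P(1)$. The errors have bounded third moments and $\sigma^2\ge1/K$. Lyapunov's theorem, applied given $(\mathbb X,\mathbf T)$, shows that $O'\boldsymbol\varepsilon/\sigma\to N(\mathbf 0,I_\iota)$ in distribution. □

We turn to the lower bounds. Fix a smooth function $\phi$ that vanishes outside $(-1,1)$ and satisfies $\sum_{l\in\mathbb Z}\phi(t-l)^2=1$. Fix an integer $q\ge2$. Let $\xi_l$ be i.i.d. from a symmetric, finitely supported distribution whose first $q$ moments are those of $N(0,1)$. Gauss–Hermite quadrature provides such a distribution. For $0<h\le1$, put
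$$\xi(t)=\sum_l\xi_l\,\phi(t/h-l).$$
Every realization has $\|\xi\|_\alpha\le Ch^{-\alpha}$. Comparing cumulants shows that, for each $t$, the first $q$ moments of $\xi(t)$ are those of $N(0,1)$. From here on, constants may depend on $q$.

Let $\zeta$ be an independent copy of $\xi$, let the $T_i$ be uniform, and let $Z_i,\widetilde Z_i$ be standard normal, all independently. Put $U_i=x\xi(T_i)+Z_i$. Define two laws for $(T_i,U_i,V_i)_{i\le n}$ by
$$\begin{aligned}\mathbb P_0:&\quad V_i=y\zeta(T_i)+\widetilde Z_i,\\ \mathbb P_1:&\quad V_i=xy\,U_i-y(1+x^2)\xi(T_i)+\sqrt{1-x^2y^2}\,\widetilde Z_i.\end{aligned}$$
Given $\xi$ and $\zeta$, these are partially linear models with slopes $0$ and $xy$. Write $\mathrm{KL}$ for the Kullback–Leibler divergence.

LEMMA 5. *There are $h_0\in(0,1]$ and $C$, depending only on $q$, such that for $nh\le h_0$ and $0\le x,y\le1/2$,*
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le Cx^2y^2\{n^2h+n(x\vee y)^{2q-2}\}.$$

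PROOF. Condition on $\mathbf T$, and join $i$ and $i'$ if $|T_i-T_{i'}|<2h$. Different connected components involve disjoint sets of coefficients of $\xi$ and $\zeta$. The conditional divergence is therefore a sum over components.

Fix a component with $r$ points. Let $f_0$ and $f_1$ be the two densities of its $(U_i,V_i)$, and let $\varphi$ be the standard normal density on $\mathbb R^{2r}$. Since $\xi(t)$ and $\zeta(t)$ have mean zero and variance one, Jensen's inequality gives $f_0\ge e^{-r(x^2+y^2)/2}\varphi$. Bounding the divergence by the chi-square distance, we see that the component contributes at most $e^rI(x,y)$, where
$$I(x,y)=\int(f_1-f_0)^2/\varphi.$$
Each $f_i$ is a mixture of $r$-fold products of bivariate normal densities with bounded means, unit variances and correlation in $[0,1/4]$. By convexity, $\int f_i^2/\varphi\le C^r$. Hence $I(x,y)\le C^r$ for all $0\le x,y\le1/2$.

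Let $\mathcal M(\mathbf u)=E\exp\{\sum_iu_i\xi(T_i)\}$, with the sum over the component. This is an even function. Under $\mathbb P_1$, given $\xi$, the pair $(U_i,V_i)$ has mean $(x\xi(T_i),-y\xi(T_i))$, unit variances and covariance $xy$. Thus the expectation of $\exp(\mathbf u'\mathbf U+\mathbf v'\mathbf V-\|\mathbf u\|^2/2-\|\mathbf v\|^2/2)$ is
$$\mathcal M(x\mathbf u)\mathcal M(y\mathbf v)\ \text{ under }f_0,\qquad\mathcal M(x\mathbf u-y\mathbf v)e^{xy\,\mathbf u'\mathbf v}\ \text{ under }f_1.$$
That exponential is the generating function of the Hermite polynomials. Expand, in multi-index notation,
$$\mathcal M(\mathbf u-\mathbf v)e^{\mathbf u'\mathbf v}-\mathcal M(\mathbf u)\mathcal M(\mathbf v)=\sum_{\mathbf i,\mathbf j}d_{\mathbf i\mathbf j}\mathbf u^{\mathbf i}\mathbf v^{\mathbf j}.\tag{10}$$
The coefficients do not depend on $x$ or $y$. Parseval's identity in $L_2(\varphi)$ gives
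$$I(x,y)=\sum_{\mathbf i,\mathbf j}\mathbf i!\,\mathbf j!\,d_{\mathbf i\mathbf j}^2\,x^{2|\mathbf i|}y^{2|\mathbf j|}.$$
The left side of (10) vanishes when $\mathbf u=\mathbf 0$ or $\mathbf v=\mathbf 0$, so only terms with $|\mathbf i|,|\mathbf j|\ge1$ occur. Consequently,
$$I(x,y)\le16x^2y^2I(1/2,1/2)\le C^rx^2y^2.$$
If $r=1$, then $\mathcal M$ agrees through order $q$ with $e^{u^2/2}$, for which (10) vanishes identically. Only terms with $|\mathbf i|+|\mathbf j|>q$ then occur, and $I(x,y)\le Cx^2y^2(x\vee y)^{2q-2}$.

Finally, if $i$ lies in a component of size $r\ge2$, then $r-1$ other design points lie within $2h(r-1)$ of $T_i$. This has probability at most
$$\binom{n-1}{r-1}\{4h(r-1)\}^{r-1}\le(4enh)^{r-1}.$$
Components of size at least two thus contribute at most $nx^2y^2\sum_{r\ge2}C^r(4enh)^{r-1}$ in expectation. For small $h_0$, this is at most $Cn^2hx^2y^2$. There are at most $n$ components of size one, and the lemma follows. □

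We next embed these two laws in $\mathcal G$. Let $\ell=\lfloor D^2\rfloor\le k$, and let $\mathbf b$ be the first coordinate vector of $\mathbb R^p$. If $\ell=1$, take $\Xi=I$ and $\mathbf w=\mathbf b$. If $\ell\ge2$, let $\mathbf v$ be the unit vector with equal positive entries on $\{2,\dots,\ell\}$ and zeros elsewhere, and take
$$\Xi=I-(\mathbf b\mathbf v'+\mathbf v\mathbf b')/2,\qquad\mathbf w=(\mathbf b+2\mathbf v)/\sqrt3,$$
so that $\Xi\mathbf w=\sqrt3\,\mathbf v/2$. In both cases $\Xi$ has unit diagonal and $\lambda_{\min}(\Xi)\ge1/2$. The vector $\mathbf w$ is nonnegative with support $\{1,\dots,\ell\}$, and
$$w_1\ge1/2,\qquad\mathbf w'\Xi\mathbf w=1,\qquad\|\Xi\mathbf w\|\le1,\qquad\|\Xi\mathbf w\|_\infty\le2/D.$$
With $\mathbf e_i\sim N(\mathbf 0,\Xi)$ and a fixed vector $\boldsymbol\beta^0$, set
$$\mathbf X_i=x\xi(T_i)\Xi\mathbf w+\mathbf e_i,\qquad U_i=\mathbf w'\mathbf X_i,\qquad Y_i=\mathbf X_i'\boldsymbol\beta^0+V_i,\tag{11}$$
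where $V_i$ follows $\mathbb P_0$ or $\mathbb P_1$ with $Z_i=\mathbf w'\mathbf e_i$. The vectors $\mathbf X_i-U_i\Xi\mathbf w=\mathbf e_i-Z_i\Xi\mathbf w$ are independent of all the $(T_i,U_i,V_i)$ and have the same law in both cases. So the divergence between the two laws of the data is that of Lemma 5. The coefficient vectors are $\boldsymbol\beta^0$ and $\boldsymbol\beta^0+xy\,\mathbf w$. For a small enough constant $c\le1/2$, every realization of $(\xi,\zeta)$ satisfies Conditions 1 and 2 provided that
$$x\le c\min(1,Dh^{s_\theta}),\qquad y\le ch^{s_g}.\tag{12}$$

PROOF OF THEOREM 3. Condition (4) is equivalent to
$$n^{1/2-s_g}\min(1,Dn^{-s_\theta})\to0.\tag{13}$$

(a) Take $m=1$, and let $B^*$ be the expression for $B$ evaluated at $M=n$. Use setting (II) for $\mathcal P_0$ and setting (I) for $\mathcal P$. In setting (II), $\sqrt nB^*\to0$. This is immediate if $s_g>1/2$, follows from $D\le\sqrt k\le\sqrt n$ if $s_\theta>1$, and is (13) otherwise. In setting (I), $\sqrt nB^*$ is larger by at most $kn^{-1/2-(s_g\wedge1)}$, which tends to zero under the additional assumption.

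For $M\le n$ we have $B\le(n/M)^2B^*$. So $M=\lceil n(\sqrt nB^*)^{1/4}\rceil$ satisfies (A4). With $\lambda=2C_0\sqrt{\log p/n}$ and $C_1\ge2C_0^2$, assumptions (A1)–(A3) hold for large $n$. Theorems 1 and 2 give (O1) and (O2).

(b) The assertion about (O1) follows from Theorem 4(b), proved below. Suppose that (13) fails and that $\widetilde{\boldsymbol\beta}$ satisfies (O2). Use (11) with $q=2$, and with $\boldsymbol\beta^0$ equal to $\mu$ on $\{1,\dots,\ell\}$ and zero elsewhere. Fix a small $\eta\le h_0$, and put $h=\eta/n$ and $y=ch^{s_g}$. Since (13) fails, there is a constant $t\in(0,1]$ such that, along a subsequence, some $x\le\eta$ satisfies (12) and $xy=t/\sqrt n$. All the resulting distributions belong to $\mathcal G$. By Lemma 5, for large $n$,
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le Ct^2\eta,\tag{14}$$
where $C$ does not depend on $\eta$ or $t$.

Under both laws $S=\{1,\dots,\ell\}$ and $\sigma^2(\Xi_{SS}^{-1})_{11}\le4/3$. Apply (O2) to the first coordinate, so that $\omega_n\le5/4$ with probability tending to one. The coefficient $\beta_1$ equals $\mu$ under $\mathbb P_0$ and is at least $\mu+t/(2\sqrt n)$ under $\mathbb P_1$. The convergence in (O2) is uniform over the class, and hence carries over to the mixtures. With $\Phi$ the standard normal distribution function,
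$$\mathbb P_0\{\sqrt n(\widetilde\beta_1-\mu)\le t/4\}\ge\Phi(t/5)-o(1),\qquad\mathbb P_1\{\sqrt n(\widetilde\beta_1-\mu)>t/4\}\ge\Phi(t/5)-o(1).$$
The total variation distance is therefore at least $2\Phi(t/5)-1-o(1)\ge t/7-o(1)$. By Pinsker's inequality, the divergence is at least $2t^2/49-o(1)$. This contradicts (14) when $\eta$ is small. □

PROOF OF THEOREM 4. For given $L$ and $D$, write $\rho=\rho(L,D)$ and $h_*=L/(n\rho)^2\le1/n$. Substitution shows that
$$h_*^{s_g}\min(1,Dh_*^{s_\theta})\le\rho,\qquad\text{with equality if }\rho>\sqrt{L/n}.\tag{15}$$

(a) Take $L=\log p$, so that $M=\lceil1/h_*\rceil$. Then $n_M\ge L/(2\rho^2)$, and (15) gives $B\le\rho$ in setting (II). Theorem 1 applies with $\lambda=3C_0\rho$, $c_1\le c_0/2$ and $C_1\ge3C_0^2$.

(b) Take $L=\log p$ and $D=1$ in (15). We construct laws $\mathbb P^{(j)}$, $1\le j\le p$, each a mixture of members of $\mathcal G$ with $S=\{j\}$, and a reference law $\mathbb P^{(0)}$, such that
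$$\mathrm{KL}(\mathbb P^{(j)}\|\mathbb P^{(0)})\le Cc_1^2\log p+C.\tag{16}$$
By Fano's inequality, the average probability of identifying $j$ is at most $(Cc_1^2\log p+C+\log2)/\log p$. For small $c_1$ and large $n$, this is below $2/3$.

If $\rho=\sqrt{L/n}$, take $\boldsymbol\theta=\mathbf 0$, $g=0$, $\Xi=I$ and $\sigma=1$. Let $\beta_j=\mu$ under $\mathbb P^{(j)}$ and $\boldsymbol\beta=\mathbf 0$ under $\mathbb P^{(0)}$. The divergence is $n\mu^2/2$, which gives (16).

Otherwise, choose $q$ with $(2q-2)\min(s_g,s_\theta)\ge1$, and put $h=h_0h_*$. By (15), for small $c_1$ there are $x\le ch^{s_\theta}$ and $y\le ch^{s_g}$ with $xy=\mu$. Under all the laws, let $\Xi=I$ and $\theta_j=x\xi^{(j)}$, where the $\xi^{(j)}$ are independent copies of $\xi$. Under $\mathbb P^{(j)}$, let $(T,X_j,Y)$ follow $\mathbb P_1$ with $\xi=\xi^{(j)}$. Under $\mathbb P^{(0)}$, let $Y=y\zeta(T)+\widetilde Z$.

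Given $\mathbf T$, the other covariates are independent of $(X_j,Y)$ and have the same law under $\mathbb P^{(j)}$ and $\mathbb P^{(0)}$. Also $(x\vee y)^{2q-2}\le1/n$. Lemma 5 bounds the divergence by $C\mu^2(n^2h_*+1)$. Since $n^2h_*=L/\rho^2$ and $\mu\le1$, (16) follows.

(c) Take $L=1$. If $\rho=n^{-1/2}$, part (b) applies. Otherwise, choose $q$ with $(2q-2)\min(s_g,\epsilon/2)\ge1$. Use (11) with $h=h_0h_*$, $y=ch^{s_g}$ and $xy=2n^{-\epsilon}\rho$. By (15), $x\le Cn^{-\epsilon}\min(1,Dh^{s_\theta})$. So, for large $n$, (12) holds and $(x\vee y)^{2q-2}\le1/n$.

Let $\boldsymbol\beta^0$ equal $\mu$ on $\{2,\dots,\ell\}$ and zero elsewhere. Then $\beta_1=0$ under $\mathbb P_0$ and $\beta_1\ge\mu$ under $\mathbb P_1$, and all the distributions belong to $\mathcal G$. By Lemma 5,
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le Cn^{-2\epsilon}\rho^2(n^2h_*+1)=Cn^{-2\epsilon}(1+\rho^2)\to0.$$
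Any estimator of $S$ therefore errs with probability at least $1/2-o(1)$ under one of the two mixtures, and hence under some member of $\mathcal G$. □
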